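\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cmax}{C_{\max}}
\newcommand{\Ctwo}{C^{(2)}}
\newcommand{\Ctwomax}{C^{(2)}_{\max}}
\newcommand{\Ctwoinfty}{C^{(2,\infty)}}
\newcommand{\zetatwo}{\zeta^{(2)}}
\newcommand{\zetatwoinfty}{\zeta^{(2,\infty)}}
\newcommand{\inp}{\xrightarrow{\ \Pp\ }}

\title{Locality without Sprinkling:\\A Short Proof of the Stability of the 2-Core}
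\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs and Zhao showed that local sampling estimates the size of the $2$-core, and of its largest component, after percolation on a locally convergent sequence of weak expanders with bounded average degree. We give a short, self-contained proof of their theorem.

The proof has one probabilistic step: a percolated weak expander is exponentially unlikely to contain two disjoint linear-sized sets that each have few components and few outgoing edges. The passage from this fact to the $2$-core is deterministic. We use no sprinkling, no prior result on the giant component, and no ergodicity or continuity properties of the local limit.

The argument also covers the critical probability, which the original theorem excludes. It shows in addition that the percolated giant is again a weak expander, answering a question of Borgs and Zhao.
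\end{abstract}

\section{Introduction}

When a network is too large to be read in full, one can still sample a few vertices and inspect their neighborhoods. For classical random graph models, such samples determine global quantities like the size of the giant component or of the \emph{$2$-core}, the maximal subgraph of minimum degree at least two. For general graphs they do not, since a long path and a long cycle look alike from almost every vertex. Borgs and Zhao \cite{BZ} proved that a weak form of expansion is enough to make sampling reliable for the $2$-core.

Their proof first locates the giant component, using ergodicity of the local limit and a theorem on its infinite clusters \cite[Theorem~6.7]{AL}. It then establishes continuity of the limiting densities and sprinkles twice more, the second time along a coloring of the trees attached to the core. We ask:
\begin{center}
\emph{Can the locality of the $2$-core be seen directly, in the finite graph and at a single value of $p$?}
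\end{center}
We show that it can. Our only outside tools are Menger's theorem and the Azuma--Hoeffding inequality.

We begin with the algorithm of \cite{BZ}. All graphs are locally finite, and $|H|$ is the number of vertices of $H$. We write $C(v;H)$ for the component of $v$, and $\cN_r(v;H)$ for the rooted graph induced by the vertices within distance $r$ of $v$. The largest component of $H$ is $\Cmax(H)$, the $2$-core is $\Ctwo(H)$, and the largest component of the $2$-core is $\Ctwomax(H)$. A vertex $v$ is \emph{potentially in the $2$-core} given $\cN_R(v;H)$ if $v\in\Ctwo(H')$ for some graph $H'$ with $\cN_R(v;H')=\cN_R(v;H)$.

\medskip
\begin{algorithm}[H]
\caption{The sampling algorithm of Borgs and Zhao}\label{alg}
\DontPrintSemicolon
\KwIn{a finite graph $H$ and positive integers $K,T$}
\For{$t=1,\ldots,T$}{
draw a uniform vertex $v$, and let $R=\sup\{r:|\cN_r(v;H)|\le K\}$\;
let $I^{(2)}_t$ be the indicator that $v$ is potentially in the $2$-core given $\cN_R(v;H)$\;
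let $I^{(2,\infty)}_t=I^{(2)}_t\cdot\one\{\text{some vertex is at distance exactly $R$ from $v$}\}$\;
}
\Return{$I^{(2)}=\frac1T\sum_t I^{(2)}_t$ and $I^{(2,\infty)}=\frac1T\sum_t I^{(2,\infty)}_t$}
\end{algorithm}
\medskip

If $|C(v;H)|\le K$, then $R=\infty$ and the whole component is seen. The indicator in Line~4 is therefore $\one\{|C(v;H)|>K\}$.

An \emph{$(\eps,\delta)$-cut} of an $n$-vertex graph is a partition of its vertices into two sets, each of size at least $\eps n$, with at most $\delta n$ edges between them.

\begin{definition}[Weak expander sequences \cite{BZ}]
A sequence of possibly random graphs $G_n$ is a \emph{weak expander sequence} if for every $\eps\in(0,1/2)$ there is $\delta>0$ such that, with high probability (whp), $G_n$ has no $(\eps,\delta)$-cut. It has \emph{bounded average degree} if, for some constant $\bar d$, its average degree is at most $\bar d$ whp.
\end{definition}

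\subsection{Main results}

Let $G(p)$ be the graph obtained from $G$ by keeping each edge independently with probability $p$. Kept edges are called \emph{open} and the others \emph{closed}. We take $G_n$ to have $n$ vertices. The sequence \emph{converges locally} to a deterministic law $\mu$ on rooted graphs $(G,o)$ if
\[
\frac1n\sum_{v}f(G_n,v)\inp\E_\mu f(G,o)
\]
for every bounded $f$ that is continuous in the local topology \cite{BS,AS}. We use this only for \emph{local} $f$, meaning those determined by the ball of some fixed radius around the root.

\begin{theorem}[Local algorithm for the $2$-core]\label{thm:alg}
Let $G_n$ be a locally convergent weak expander sequence of bounded average degree, and let $p\in[0,1]$ and $\eps\in(0,1/2)$. There is $K_0$ such that the following holds for all fixed $K\ge K_0$ and $T\ge2\eps^{-2}\log(8/\eps)$. For all large $n$, with probability at least $1-\eps$, the output of Algorithm~\ref{alg} on $G_n(p)$ satisfies both
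\[
\Big|\frac1n|\Ctwo(G_n(p))|-I^{(2)}\Big|\le\eps
\qquad\text{and}\qquad
\Big|\frac1n|\Ctwomax(G_n(p))|-I^{(2,\infty)}\Big|\le\eps .
\]
\end{theorem}

In particular, $O(\eps^{-2}\log(1/\eps))$ samples suffice, with a universal implied constant. Behind the theorem is a law of large numbers. Let $\Ctwoinfty(H)$ be the union of the infinite components of $\Ctwo(H)$. For $(G,o)\sim\mu$, put
\[
\zeta(p)=\Pp\big(|C(o;G(p))|=\infty\big),\quad
\zetatwo(p)=\Pp\big(o\in\Ctwo(G(p))\big),\quad
\zetatwoinfty(p)=\Pp\big(o\in\Ctwoinfty(G(p))\big).
\]

\begin{theorem}[Size of the $2$-core]\label{thm:size}
Let $G_n$ be a weak expander sequence of bounded average degree that converges locally to $\mu$. For every $p\in[0,1]$,
\[
\frac1n|\Ctwo(G_n(p))|\inp\zetatwo(p)
\qquad\text{and}\qquad
\frac1n|\Ctwomax(G_n(p))|\inp\zetatwoinfty(p).
\]
The second limit also holds for $\Ctwo(\Cmax(G_n(p)))$ in place of $\Ctwomax(G_n(p))$.
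\end{theorem}

These are the two main theorems of \cite{BZ}, where they are proved for $p$ different from $p_c=\inf\{p:\zeta(p)>0\}$. That paper also asks whether the giant inherits weak expansion. Our proof gives the answer in a few more lines.

\begin{corollary}[Expansion of the giant]\label{cor:giant}
In the setting of Theorem~\ref{thm:size}, $\frac1n|\Cmax(G_n(p))|\inp\zeta(p)$. If $\zeta(p)>0$, then the graphs $\Cmax(G_n(p))$ form a weak expander sequence.
\end{corollary}

\noindent{\bf Proof ideas.}
Two \emph{fixed} linear-sized sets in a weak expander are joined by an open path, except with exponentially small probability. We extend this to the \emph{random} clusters grown from two arbitrary seed sets. Two disjoint clusters are very unlikely to have many edges between them. If they have few, they are nearly independent, so one of them can be treated as a fixed set. Applying this observation twice fixes both.

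The resulting exponential bound survives a union bound over all small seed sets and all small sets of deleted edges. Hence the percolated graph has no two disjoint large sets with few components and few outgoing edges. If many vertices were misclassified locally, we could build two such sets out of large components or out of large trees outside the core.

\medskip
\noindent{\bf Open directions.}
We use that the complement of the $2$-core is a forest, so the argument does not settle the case of the $k$-core for $k\ge3$. As in \cite{BZ}, the constant $K_0$ depends on $\mu$, and we obtain no rate of convergence in $n$.

\subsection{Related works}

Cores of specific random graph models were determined in \cite{PSW,JL,Rio}. The model-free study of percolation on expanders goes back to Alon, Benjamini and Stacey \cite{ABS04}, from whom we take the use of Menger's theorem to find many short paths. Locality of the threshold was proved in \cite{BNP,Sar,RS}, and locality of the size of the giant by Alimohammadi, Borgs and Saberi \cite{ABS23}. Apart from \cite{BZ}, the closest work is that of Krivelevich, Lubetzky and Sudakov \cite{KLS}, who found the size of the $2$-core for regular expanders of high girth. Their ``thick'' sets, which are unions of large connected pieces, are relatives of the patches defined below. All of these works on expanders use sprinkling.

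Lemma~\ref{lem:repulsion} is not new. It is a form of the argument of Aizenman, Kesten and Newman \cite{AKN}, simplified by Gandolfi, Grimmett and Russo \cite{GGR}. Hutchcroft gives martingale versions in \cite{Hut20} and \cite[Proposition~2.4]{Hut22}, and Cerf \cite{Cerf} uses the same idea to bound the interface between two giants. Deducing stability under edge deletions from an exponential estimate is also familiar from random graphs \cite{LM,BJR}. The step we have not seen elsewhere is the repeated decoupling in Lemmas~\ref{lem:decouple} and~\ref{lem:two}, which takes the place of sprinkling.

Finally, van der Hofstad \cite{Hof} characterized when the giant is determined by the local limit. Dhara, Pandey and Schulman \cite{DPS} did the same for cores produced by local deletion rules. Our approximation by finitely many rounds of pruning is the one they use. In their terms, our work consists in verifying the almost-locality condition for percolated weak expanders.

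\section{Preliminaries}

\noindent{\bf Pruning.}
Let $P_0(H)=V(H)$, and let $P_{\ell+1}(H)$ consist of the vertices of $P_\ell(H)$ with at least two neighbors in $P_\ell(H)$. Put
\[
Q_\ell(H)=\{v\in P_\ell(H):|C(v;H)|>\ell\}.
\]
By induction, $\cN_\ell(v;H)$ determines whether $v\in P_\ell(H)$. It also determines whether $v\in Q_\ell(H)$, since $|C(v;H)|>\ell$ exactly when $|\cN_\ell(v;H)|>\ell$. No vertex of the $2$-core is ever pruned. Conversely, by local finiteness, $\bigcap_\ell P_\ell(H)$ induces a graph of minimum degree at least two.

By maximality, the $2$-core contains every path joining two of its vertices and every infinite path starting at one of them. So the components of $\Ctwo(H)$ are the nonempty $2$-cores of the components of $H$, and a nonempty $2$-core of an infinite component is infinite. Therefore, as $\ell\to\infty$,
\begin{equation}\label{eq:prune}
P_\ell(H)\downarrow\Ctwo(H)
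\qquad\text{and}\qquad
Q_\ell(H)\downarrow\Ctwoinfty(H).
\end{equation}

\noindent{\bf Local averages.}
The following standard fact (cf.\ \cite[Lemma~3.1]{ABS23}) needs no expansion. We prove it in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
If $G_n$ converges locally to $\mu$ and $f$ is a local function with values in $[0,1]$, then $\frac1n\sum_vf(G_n(p),v)\inp\E f(G(p),o)$ for every $p\in[0,1]$.
\end{lemma}

\noindent{\bf Two classical tools.}
Menger's theorem says that, in a finite graph, the maximum number of edge-disjoint paths between two disjoint vertex sets equals the minimum number of edges in a cut separating them. The Azuma--Hoeffding inequality \cite{Hoe} concerns a martingale $0=M_0,M_1,\ldots,M_m$ whose increments lie in a fixed interval of length one. It says that, for $s>0$, each of the events $M_m\ge s$ and $M_m\le-s$ has probability at most $\exp(-2s^2/m)$.

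\section{Convergence of the relative size of the $2$-core}

The whole argument is organized around one property of the percolated graph.

\begin{definition}
A vertex set $A$ is a \emph{$k$-patch} of $H$ if the induced graph $H[A]$ has at most $k$ components and at most $k$ edges of $H$ leave $A$. An $n$-vertex graph is \emph{$(\eps,\gamma)$-cohesive} if it has no two disjoint $\gamma n$-patches that both have size at least $\eps n$.
\end{definition}

\begin{proposition}[Cohesion after percolation]\label{prop:cohesive}
For all $\eps,\delta,\bar d>0$ and $p\in[0,1]$ there is $\gamma>0$ with the following property. If $G$ has $n$ vertices, average degree at most $\bar d$, and no $(\eps,\delta)$-cut, then $G(p)$ is $(\eps,\gamma)$-cohesive with probability at least $1-7\ee^{-\gamma n}$.
\end{proposition}

We prove this in Section~\ref{sec:cohesion} and deduce Theorem~\ref{thm:size} in Section~\ref{sec:core}.

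\subsection{Cohesion of a percolated weak expander}\label{sec:cohesion}

In the next three lemmas, $0<p<1$ and $G=(V,E)$ is a fixed graph with $n$ vertices and average degree at most $\bar d$. For disjoint $A,B\subseteq V$, let $m(A,B)$ be the number of edges of $G$ between them. For $X\subseteq V$, let $C(X)$ be the union of the components of $G(p)$ that meet $X$. We want to bound
\[
q(X,Y)=\Pp\big(C(X)\cap C(Y)=\emptyset,\ |C(X)|\ge\eps n,\ |C(Y)|\ge\eps n\big).
\]
The first step is that disjoint clusters have few edges between them.

\begin{lemma}[Cluster repulsion]\label{lem:repulsion}
For all $X,Y\subseteq V$ and $\eta>0$,
\[
\Pp\big(C(X)\cap C(Y)=\emptyset,\ m(C(X),C(Y))\ge\eta n\big)\le3\exp\big(-p^2\eta^2n/(3\bar d)\big).
\]
\end{lemma}

\begin{proof}
For $A\subseteq V$, let $h(A)$ be the sum of $\one\{e\text{ is open}\}-p$ over the edges $e$ with at least one endpoint in $A$. Given $Z\subseteq V$, explore $C(Z)$ by repeatedly revealing a new edge with an endpoint already known to lie in $C(Z)$. This reveals exactly the edges touching $C(Z)$. So $h(C(Z))$ is the final value of a martingale with $|E|\le\bar dn/2$ increments in $[-p,1-p]$, the increments being zero once the exploration stops.

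Suppose that $A=C(X)$ and $B=C(Y)$ are disjoint. The edges counted in both $h(A)$ and $h(B)$ are those between $A$ and $B$, and all of them are closed. Since $A\cup B=C(X\cup Y)$,
\[
h(C(X\cup Y))-h(C(X))-h(C(Y))=p\,m(A,B).
\]
If $m(A,B)\ge\eta n$, one of the three signed terms on the left is at least $p\eta n/3$. By Azuma--Hoeffding, each of these events has probability at most $\exp(-4p^2\eta^2n/(9\bar d))$.
\end{proof}

This lets us replace one of the two random clusters by a fixed large set.

\begin{lemma}[Decoupling]\label{lem:decouple}
For all $X,Y\subseteq V$ and $\eta>0$,
\[
q(X,Y)\le3\exp\big(-p^2\eta^2n/(3\bar d)\big)+(1-p)^{-\eta n}\max_{|B|\ge\eps n}q(X,B).
\]
\end{lemma}

\begin{proof}
For $A\supseteq X$, the event $C(X)=A$ says that the edges leaving $A$ are closed and that the open edges inside $A$ connect every vertex of $A$ to $X$. For disjoint $A$ and $B$, the events $C(X)=A$ and $C(Y)=B$ thus share only the edges between $A$ and $B$, and both require these to be closed. Hence
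\[
\Pp\big(C(X)=A,\ C(Y)=B\big)=(1-p)^{-m(A,B)}\,\Pp\big(C(X)=A\big)\,\Pp\big(C(Y)=B\big).
\]
Summing over disjoint $A,B$ of size at least $\eps n$ gives $q(X,Y)$. Lemma~\ref{lem:repulsion} bounds the contribution of the pairs with $m(A,B)\ge\eta n$. The remaining pairs contribute at most
\[
(1-p)^{-\eta n}\sum_{|B|\ge\eps n}\Pp\big(C(Y)=B\big)\,\Pp\big(|C(X)|\ge\eps n,\ C(X)\cap B=\emptyset\big).
\]
The last probability equals $q(X,B)$, because $|C(B)|\ge|B|\ge\eps n$ and $C(X)$ avoids $B$ exactly when it avoids $C(B)$. The weights $\Pp(C(Y)=B)$ sum to at most one.
\end{proof}

Expansion enters only now.

\begin{lemma}[Two large clusters]\label{lem:two}
There is $c=c(\eps,\delta,\bar d,p)>0$ such that, if $G$ has no $(\eps,\delta)$-cut, then $q(X,Y)\le7\ee^{-cn}$ for all $X,Y\subseteq V$.
\end{lemma}

\begin{proof}
First let $|X|,|Y|\ge\eps n$. If the sets meet, then $q(X,Y)=0$. Otherwise Menger's theorem gives at least $\delta n$ edge-disjoint paths between them. As $|E|\le\bar dn/2$, at least $\delta n/2$ of these have length at most $L=\bar d/\delta$. They are open independently, so
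\[
q(X,Y)\le(1-p^L)^{\delta n/2}\le\ee^{-c_0n},\qquad c_0=p^L\delta/2.
\]

Next let $|X|\ge\eps n$ and let $Y$ be arbitrary. Apply Lemma~\ref{lem:decouple} with $\eta$ defined by $(1-p)^{-\eta}=\ee^{c_0/2}$. The maximum there is at most $\ee^{-c_0n}$, so $q(X,Y)\le4\ee^{-c_1n}$ with $c_1=\min\{c_0/2,\ p^2\eta^2/(3\bar d)\}$.

Since $q$ is symmetric, we now have $q(X,B)\le4\ee^{-c_1n}$ for \emph{every} $X$ and every $B$ with $|B|\ge\eps n$. Apply Lemma~\ref{lem:decouple} again, with $\eta'$ defined by $(1-p)^{-\eta'}=\ee^{c_1/2}$. This gives the claim with $c=\min\{c_1/2,\ p^2\eta'^2/(3\bar d)\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cohesive}]
For $p=0$, a $\gamma n$-patch has at most $\gamma n$ vertices, so any $\gamma<\eps$ works. For $p=1$, either of two disjoint large $\gamma n$-patches is one side of an $(\eps,\gamma)$-cut, so $\gamma=\delta$ works. Let $0<p<1$, let $c=c(\eps,\delta/2,\bar d,p)$ be given by Lemma~\ref{lem:two}, and let $\gamma\le\min\{\delta/4,\,c/2,\,1/2\}$.

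Suppose that $A$ and $B$ are disjoint $\gamma n$-patches of $H=G(p)$, each of size at least $\eps n$. Form $X$ and $Y$ by choosing one vertex from each component of $H[A]$ and of $H[B]$, respectively. Let $F$ be the set of open edges leaving $A$ or $B$. Then
\[
|X|,|Y|\le\gamma n,\qquad|F|\le2\gamma n,
\]
and in $H-F$ the clusters of $X$ and $Y$ are exactly $A$ and $B$.

Now fix any triple $(X,Y,F)$ obeying these size bounds. The graph $G-F$ has no $(\eps,\delta/2)$-cut, and $H-F$ is percolation on $G-F$. By Lemma~\ref{lem:two}, the clusters of $X$ and $Y$ in $H-F$ are disjoint and both of size at least $\eps n$ with probability at most $7\ee^{-cn}$.

A triple is specified by at most $4\gamma n$ elements of the disjoint union $V\sqcup V\sqcup E$, which has size at most $(2+\bar d)n$. The number of triples is therefore at most $\big(\ee(2+\bar d)/(4\gamma)\big)^{4\gamma n}$. This is at most $\ee^{cn/2}$ once $\gamma$ is small enough in terms of $c$ and $\bar d$. A union bound gives failure probability at most $7\ee^{-cn/2}\le7\ee^{-\gamma n}$.
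\end{proof}

\subsection{The $2$-core of a cohesive graph}\label{sec:core}

A bounded neighborhood can mislead us in two ways. A large component may not be the giant, and a vertex that survives many rounds of pruning may not be in the core. In a cohesive graph both are rare.

\begin{lemma}\label{lem:det}
Let $H$ be an $(\eps,\gamma)$-cohesive graph on $n$ vertices, and let $\ell\ge2/\gamma$ be an integer. Then:
\begin{enumerate}
\item[(i)] at most $2\eps n$ vertices outside $\Cmax(H)$ lie in components of size greater than $\ell$;
\item[(ii)] $|P_\ell(H)\setminus\Ctwo(H)|\le2\eps n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) List the components of size greater than $\ell$, if there are any, in decreasing order of size as $C_1=\Cmax(H),C_2,\ldots$. The sets $A=C_1\cup C_3\cup\cdots$ and $B=C_2\cup C_4\cup\cdots$ are disjoint $(n/\ell)$-patches with $|A|\ge|B|$. Hence $|B|<\eps n$, and $\sum_{i\ge2}|C_i|\le2|B|<2\eps n$.

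(ii) By maximality of the $2$-core, the vertices outside it induce a forest, and each tree of this forest sends at most one edge to the core. Root each tree at its endpoint of that edge, or anywhere if there is no such edge. Let $D(v)$ consist of $v$ and its descendants. This set is connected, and at most one edge of $H$ leaves it.

Once the children of $v$ have been pruned, $v$ has at most one neighbor left. By induction, $v$ is pruned within $|D(v)|$ rounds. It is thus enough to bound the size of
\[
W=\{v\notin\Ctwo(H):|D(v)|>\ell\}.
\]
Let $W'$ consist of the $\lfloor|W|/2\rfloor$ vertices of $W$ with the smallest values of $|D(v)|$, and set
\[
U=\bigcup_{v\in W}D(v),\qquad A=\bigcup_{v\in W'}D(v),\qquad B=U\setminus A.
\]
Any two sets $D(v)$ are nested or disjoint. So each of $U$ and $A$ is a disjoint union of at most $n/\ell$ of them, and is an $(n/\ell)$-patch. The set $U$ is the union of the trees of size greater than $\ell$. Since $B$ is closed under taking parents, it meets each of these trees in a connected or empty set. Every edge leaving $B$ leaves $U$ or $A$. Hence $B$ is a $(2n/\ell)$-patch.

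A proper descendant $u$ of $v$ has $|D(u)|<|D(v)|$, so $A\cap W=W'$ and $B\cap W=W\setminus W'$. Thus $A$ and $B$ are disjoint $\gamma n$-patches, each of size at least $\lfloor|W|/2\rfloor$. Cohesion gives $\lfloor|W|/2\rfloor<\eps n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Fix $\eps\in(0,1/2)$ and write $H=G_n(p)$. Applying Proposition~\ref{prop:cohesive} conditionally on $G_n$, we find $\gamma>0$ such that $H$ is $(\eps,\gamma)$-cohesive whp. On this event, for every $\ell\ge2/\gamma$,
\begin{gather*}
|P_\ell(H)|-2\eps n-1\le|\Ctwo(H)|\le|P_\ell(H)|,\\
|Q_\ell(H)|-4\eps n-1\le|\Ctwo(\Cmax(H))|\le|\Ctwomax(H)|\le\max\{|Q_\ell(H)|,\ell\}.
\end{gather*}
The first line follows from Lemma~\ref{lem:det}(ii). For the second, a vertex of $Q_\ell(H)$ outside $\Ctwo(\Cmax(H))$ is counted in part (i) or part (ii) of that lemma. Moreover, $\Ctwo(\Cmax(H))$ is empty or a component of the core, and every component of the core of size greater than $\ell$ lies in $Q_\ell(H)$.

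By Lemma~\ref{lem:local},
\[
\frac1n|P_\ell(H)|\inp\Pp\big(o\in P_\ell(G(p))\big),
\qquad
\frac1n|Q_\ell(H)|\inp\Pp\big(o\in Q_\ell(G(p))\big).
\]
By \eqref{eq:prune}, we can fix $\ell\ge2/\gamma$ so that these limits are within $\eps$ of $\zetatwo(p)$ and $\zetatwoinfty(p)$, respectively. Each of the three ratios in the theorem is then within $7\eps$ of its claimed limit whp. Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:giant}]
Keep the notation of the last proof, and let $N_\ell$ count the vertices of $H$ in components of size greater than $\ell$. Lemma~\ref{lem:det}(i) gives $N_\ell-2\eps n\le|\Cmax(H)|\le\max\{N_\ell,\ell\}$ whp. By Lemma~\ref{lem:local}, $N_\ell/n\inp\Pp(|C(o;G(p))|>\ell)$, and this limit decreases to $\zeta(p)$. The first claim follows.

Now let $\zeta(p)>0$ and put $\eps'=\eps\zeta(p)/2$. For some $\gamma'>0$, whp $H$ is $(\eps',\gamma')$-cohesive and $|\Cmax(H)|\ge\zeta(p)n/2$. An $(\eps,\gamma')$-cut of $\Cmax(H)$ would then have two sides of size at least $\eps'n$ and at most $\gamma'n$ crossing edges. As $\Cmax(H)$ is connected, every component of either side meets a crossing edge. Both sides would be $\gamma'n$-patches, contradicting cohesion.
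\end{proof}

\section{Robustness of Algorithm~\ref{alg}}

It remains to check that the bits recorded by the algorithm have nearly the right means.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For any graph $H$, finite or infinite, let $a_K(H,v)$ and $b_K(H,v)$ be the values that Lines~3 and~4 assign to the sample $v$. Both are determined by $\cN_K(v;H)$, and $b_K=a_K\one\{|C(v;H)|>K\}$.

If $v\in\Ctwo(H)$, then $a_K(H,v)=1$ for all $K$. Otherwise, by \eqref{eq:prune}, $v\notin P_\ell(H)$ for some $\ell$. For $K\ge|\cN_\ell(v;H)|$ we have $R\ge\ell$, so $v$ is pruned in every graph with the same $R$-ball, and $a_K(H,v)=0$. Thus, as $K\to\infty$,
\[
a_K(H,v)\to\one\{v\in\Ctwo(H)\},\qquad b_K(H,v)\to\one\{v\in\Ctwoinfty(H)\}.
\]
By dominated convergence there is $K_0$ such that, for $K\ge K_0$, the means $\E a_K(G(p),o)$ and $\E b_K(G(p),o)$ are within $\eps/4$ of $\zetatwo(p)$ and $\zetatwoinfty(p)$.

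Fix such a $K$ and let $H=G_n(p)$. Lemma~\ref{lem:local} and Theorem~\ref{thm:size} show that whp
\[
\Big|\frac1n\sum_va_K(H,v)-\frac1n|\Ctwo(H)|\Big|\le\frac\eps2,
\qquad
\Big|\frac1n\sum_vb_K(H,v)-\frac1n|\Ctwomax(H)|\Big|\le\frac\eps2 .
\]
Given $H$, each output is an average of $T$ independent bits whose mean is the corresponding vertex average above. By Azuma--Hoeffding, it differs from that mean by more than $\eps/2$ with probability at most $2\exp(-T\eps^2/2)\le\eps/4$. The total failure probability is at most $\eps/2+o(1)$, which is below $\eps$ for large $n$.
\end{proof}

\appendix

\section{Local convergence under percolation}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Suppose that $f$ is determined by the ball of radius $r$, and put $S_n=\frac1n\sum_vf(G_n(p),v)$. Averaging $f(G(p),v)$ over the percolation gives a bounded function of $\cN_r(v;G)$. Local convergence therefore yields $\E[S_n\mid G_n]\inp\E f(G(p),o)$.

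Given $G_n$, the terms of $S_n$ at two vertices more than $2r$ apart in $G_n$ are independent. So for every $M$,
\[
\operatorname{Var}(S_n\mid G_n)\le\frac1{n^2}\sum_v|\cN_{2r}(v;G_n)|\le\frac Mn+\frac1n\,\#\{v:|\cN_{2r}(v;G_n)|>M\}.
\]
The right side tends in probability to $\mu(|\cN_{2r}(o;G)|>M)$, which tends to zero as $M\to\infty$ by local finiteness. Chebyshev's inequality completes the proof.
\end{proof}

\end{document}
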